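# Cosmology of a two-lapse theory of relativistic Modified Newtonian Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Galileon extension of TeVeS was found numerically to be unable to imitate cold dark matter for parameters that give Modified Newtonian Dynamics (MOND). Later theories do imitate it by means of a dust-like field. That dust also gravitates in galaxies, and MOND has been derived only for special states of it.

We construct a theory in which the dust has its own lapse function, tied to that of ordinary matter by a force of bounded strength. For all values of its parameters, the ΛCDM background and all sufficiently small perturbations of it are exact solutions. In the weak-field limit, for any time-dependent sources and any distribution of the dust, ordinary matter and light obey a MOND equation sourced by the baryons, up to a residual no larger than twice the mean cosmic density. We prove that the weak-field accelerations exist and are unique, and we bound the effect of the residual without assuming any symmetry. Tensor waves are luminal, and the Cassini limit on the Solar System quadrupole can be met.

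## A. Introduction

Milgrom's proposal [1] accounts for galaxy rotation curves using the baryons alone. In the form given by Bekenstein and Milgrom [2] it reads

$$\nabla\cdot\left[\mu(|\nabla\Phi|/a_0)\nabla\Phi\right]=4\pi G_N\rho_b , \tag{1}$$

where $a_0\simeq1.2\times10^{-10}\,{\rm m\,s^{-2}}$, $\mu(x)\to x$ for $x\ll1$, and $\mu\to1$ for $x\gg1$. A relativistic version must also explain why the universe on large scales appears to contain cold dark matter.

Złośnik and Skordis [3] studied this question in g-TeVeS, the Galileon extension [4] of Bekenstein's theory [5]. They minimized $\mathcal S$, the mean square fractional difference between its Hubble rate and that of ΛCDM. Without dark matter they found $\mathcal S=7.0\times10^{-2}$ for parameters that give MOND, and $1.7\times10^{-3}$ for unrestricted parameters. The TeVeS coupling to matter was later excluded by GW170817 [6].

The Aether-Scalar-Tensor (AeST) theory [7], the Khronon theory [8] and the nonlocal model of Deffayet and Woodard [9] do much better, because each contains a component that behaves as dust in cosmology. This raises a new problem. Dust that clusters enough to fit the microwave background can also fall into galaxies, where MOND leaves no room for it. In these theories MOND is obtained for particular stationary or quasistatic configurations, which have not been shown to arise from cosmological initial data.

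Here we remove the need for such configurations. The dust may cluster in any way, and the theory prevents its clumps from acting on ordinary matter inside galaxies.

We set $c=1$. Besides the metric $g_{\mu\nu}$ there are three scalars $\kappa,\nu,\chi$. The gradient of $\kappa$ is timelike, and $\kappa$ decreases to the future. Its level sets are taken to be three-tori, with unit normal $n_\mu$, metric $\gamma_{ij}$, covariant derivative $D_i$, lapse $N$ and mean curvature $K=\nabla_\mu n^\mu$. Ordinary matter couples to $g_{\mu\nu}$. The dust couples to

$$\hat g_{\mu\nu}=g_{\mu\nu}+(1-e^{2\chi})n_\mu n_\nu ,$$

which has the same spatial metric and shift, but lapse $\hat N=e^\chi N$. The action is

$$S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\big[R-2\Lambda+2\nu(K-\kappa)\big]+S_W[N]-S_W[\hat N]+S_L+S_m[g]+S_c[\hat g], \tag{2}$$

$$S_W[N]=\frac1{8\pi G}\int dt\,d^3x\sqrt\gamma\,\Big[\beta N|D\ln N|^2+(1-\beta)N_\ell\,W(D\ln N_\ell)\Big], \tag{3}$$

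$$S_L=-\int dt\,d^3x\sqrt\gamma\,\Big[\rho_*|\hat N-N|+\frac{\hat N}{8\pi G}\big(|D\ln\hat N|-b\kappa/3\big)_+^2\Big]. \tag{4}$$

Here $(x)_+=\max(x,0)$ and

$$\rho_*\equiv\frac{\kappa^2/3-\Lambda}{8\pi G},\qquad f_\ell\equiv(1-\ell^2D^2)^{-1}f .$$

We consider configurations with $\rho_*>0$. The function $W$ is

$$W(p)=2a_0|p|-2a_0^2\ln(1+|p|/a_0),\qquad q(p)\equiv\tfrac12\frac{\partial W}{\partial p}=(1-\mu)p, \tag{5}$$

which corresponds to the usual choice $\mu=x/(1+x)$ with $x=|p|/a_0$. We use only that $\mu$ increases, that $W$ and $|p|^2-W$ are strictly convex, and that $|q|\le\min(|p|,a_0)$.

The terms play the following roles.

- The multiplier $\nu$ makes $\kappa$ equal to the mean curvature of its own level sets, so $\kappa$ is York's time [10].
- $S_W[N]$ is a MOND term of the type introduced by Blanchet and Marsat [11]; see also [12]. The length $\ell$ suppresses MOND in small systems, an idea due to [4, 13]. The action becomes local if $N_\ell$ is treated as an independent field, with a multiplier imposing $N_\ell-\ell^2D^2N_\ell=N$.
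- $S_W[\hat N]$ enters with the opposite sign, so the two MOND terms cancel when the lapses agree.
- The first term of $S_L$ acts like static friction. It holds the lapses exactly equal until a threshold is reached, and it never transmits a density larger than $\rho_*$.
- The second term of $S_L$ limits the dust's acceleration.
- $S_c$ is any action for pressureless matter, for example $-\frac12\int\sqrt{-\hat g}\,\varrho\,(\hat g^{\mu\nu}\partial_\mu T\partial_\nu T+1)$ [14] or collisionless particles. As in [7, 8], the amount of dust is an integration constant.

The closest precedent for giving a second sector its own potential is Milgrom's bimetric MOND with twin matter [15]. Other combinations of MOND with a dark component appear in [16, 17]. It is known in analysis that an absolute-value term can make a solution vanish on whole regions [18]. The new ingredient here is the cancelling pair of MOND terms, locked together by such a term.

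## B. The parameter space

The constants are $a_0>0$, $\ell\ge0$, $0<\beta<1$ and $b>0$. In contrast to g-TeVeS, none of them affects the expansion history, so they can be chosen on astrophysical grounds alone.

We show in Section D that ordinary matter feels a potential obeying

$$\nabla\cdot\mathbf M[\Phi]=4\pi G_N(\rho_b-\sigma),\qquad \mathbf M[\Phi]\equiv\nabla\Phi-\big[q(\nabla\Phi_\ell)\big]_\ell,\qquad 0\le\sigma\le2\rho_*, \tag{6}$$

where $G_N=G/(1-\beta)$ and $\rho_*$ is the mean cosmic matter density. On scales where the smoothing is negligible, $\mathbf M=\mu\nabla\Phi$. Equation (6) is then (1) with the residual $\sigma$ subtracted from the source.

Write $\Phi=\Phi_N+\varphi$, where $\nabla^2\Phi_N=4\pi G_N(\rho_b-\sigma)$. The Appendix shows that, for any source and any orthogonal unit vectors $e,f$,

$$\big|(\partial_e^2-\partial_f^2)\varphi\big|\le\sqrt{10\pi}\,\frac{a_0}{\ell},\qquad|\nabla^2\varphi|\le\frac{2a_0}{\ell}. \tag{7}$$

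The anomalous Solar System quadrupole $Q_2$ is a difference of two eigenvalues of $\partial_i\partial_j\varphi$. Hence

$$|Q_2|\le2.2\times10^{-27}\,(10\,{\rm pc}/\ell)\ {\rm s^{-2}}$$

whatever the Galactic field. Cassini tracking gives $Q_2=(3\pm3)\times10^{-27}\,{\rm s^{-2}}$ [19], a limit that is in tension with rotation curves for the unsmoothed law [20]. A length $\ell\simeq10$ pc satisfies it and is far smaller than a galactic disc.

The constant $\beta$ keeps the equation for $\hat N$ uniformly elliptic. It adds the khronometric term $2\beta|D\ln N|^2$ to $R$, which causes preferred-frame effects [21], so it should be very small. Any $\beta>0$ is allowed below. A convenient value of the remaining constant is $b=a_0/H_0$.

## C. Field equations and FRW symmetry

We write $|\hat N-N|=\xi(\hat N-N)$ with $\xi\in{\rm Sign}\,\chi$. This means $\xi=\pm1$ where $\chi\gtrless0$, while $\xi$ is an unknown in $[-1,1]$ where $\chi=0$. Define

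$$\sigma\equiv\rho_*(1+\xi),\qquad\text{so that}\qquad0\le\sigma\le2\rho_* .$$

We use a time coordinate adapted to $\kappa$. Variation of $\nu$ gives $K=\kappa$, so the extrinsic curvature is $K_{ij}=\Sigma_{ij}+\kappa\gamma_{ij}/3$ with $\Sigma_{ij}$ traceless.

Let $A=D\ln N$ and $p=D\ln N_\ell$. The smoothing is self-adjoint, so the density $\rho_W\equiv-\gamma^{-1/2}\,\delta S_W/\delta N$ is

$$8\pi G\rho_W[N]=\beta\big(2D\cdot A+|A|^2\big)+(1-\beta)\big[2D\cdot q(p)+2q(p)\cdot p-W(p)\big]_\ell . \tag{8}$$

Now vary $N$ at fixed $\hat N$. The combination $NK$ does not depend on $N$, and

$$K^2-K_{ij}K^{ij}-2\Lambda=16\pi G\rho_*-\Sigma_{ij}\Sigma^{ij}.$$

We therefore obtain

$$\frac{{}^{(3)}\!R-\Sigma_{ij}\Sigma^{ij}-2\kappa\nu}{16\pi G}-\rho_W[N]=\rho_m-\sigma, \tag{9}$$

where $\rho_m$ is the energy density of ordinary matter, including radiation.

Equation (9) is exact, and the dust density $\rho_c$ does not appear in it. Its place is taken by $\sigma$, which is bounded however large $\rho_c$ becomes.

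The dust density appears instead on varying $\hat N$:

$$\rho_W[\hat N]+\frac{2D\cdot r+2r\cdot\hat A-|r|^2}{8\pi G}=\rho_c+\sigma-\rho_* . \tag{10}$$

Here $\hat A=D\ln\hat N$, and $r=r(\hat A)$ with $r(p)\equiv(|p|-b\kappa/3)_+\,p/|p|$.

Varying the shift gives

$$D_j\Sigma^j{}_i+D_i\nu=-8\pi G\,j_i, \tag{11}$$

where $j_i$ is the total momentum density of matter and dust. The remaining equations come from varying $\gamma_{ij}$ and $\kappa$, and we use them below. Ordinary matter is covariantly conserved with respect to $g$, and the dust with respect to $\hat g$.

In spatially flat Friedmann-Robertson-Walker (FRW) symmetry we have $\kappa=3H$ and $\rho_W=r=0$. Equation (10) gives $\xi=-\rho_c/\rho_*$. Setting $\nu=0$ in (9) gives $\sigma=\rho_m$. Together these give $\rho_*=\rho_m+\rho_c$, that is,

$$3H^2=8\pi G(\rho_m+\rho_c)+\Lambda . \tag{12}$$

Because $\rho_m>0$, we have $|\xi|<1$ and therefore $\chi=0$. The next section shows that the remaining equations hold as well, and that $\nu=0$ is then forced.

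## D. Regimes and Approximate Solutions

We call a region *locked* if $\chi=0$ there, and *unlocked* otherwise.

### 1. Locked Regime

**Proposition 1.** *Take a solution of General Relativity with $\Lambda$, ordinary matter and dust, on a slab of spacetime foliated by compact leaves of constant mean curvature $K$, with $dK/dt<0$. Suppose that*

$$|\rho_c-\rho_W[N]|<\rho_*,\qquad|D\ln N|<bK/3 . \tag{13}$$

*Then, with $\kappa=K$ and $\chi=\nu=0$, it is an exact solution of (2). Conversely, every solution of (2) with $|\xi|<1$ and $|\hat A|<b\kappa/3$ throughout a slab is of this form.*

*Proof.* Regard $g$, $\kappa$, $\nu$ and $\chi$ as the independent fields.

At $\chi=0$, both $S_W[N]-S_W[\hat N]$ and $\rho_*\xi(\hat N-N)$ vanish for every $g$ and $\kappa$. They therefore contribute nothing to the $g$ and $\kappa$ equations. The second term of (4) vanishes in a neighbourhood of the configuration, by the second inequality in (13). Also $S_c[\hat g]=S_c[g]$.

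With $\nu=0$, the metric equation is thus Einstein's equation and the $\kappa$ equation is trivial. The $\nu$ equation is $K=\kappa$. The $\chi$ equation is (10), which gives

$$\xi=(\rho_W-\rho_c)/\rho_* .$$

This is admissible by the first inequality in (13).

For the converse, $|\xi|<1$ implies $\chi=0$. By the argument above, only $\int\sqrt{-g}\,\nu(\nabla_\mu n^\mu-\kappa)$ contributes to the $\kappa$ equation. Write $n_\mu=\nabla_\mu\kappa/Q$ with $Q=|\dot\kappa|/N$. Then $\delta n_\mu=D_\mu\delta\kappa/Q$, and two integrations by parts give $\nabla_\mu(Q^{-1}D^\mu\nu)=\nu$. For a spatial vector, $\nabla_\mu V^\mu=N^{-1}D_i(NV^i)$, so this is

$$D_i(N^2D^i\nu)=|\dot\kappa|N\nu .$$

Multiplying by $\nu$ and integrating over a leaf gives

$$\int\sqrt\gamma\,\big(N^2|D\nu|^2+|\dot\kappa|N\nu^2\big)=0 .$$

Hence $\nu=0$. Einstein's equations follow, and (10) gives (13). ∎

### 2. Weak fields and slow motion

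We now allow any pattern of locked and unlocked regions. We make the standard weak-field expansion,

$$N=1+\Phi,\qquad\hat N=1+U,\qquad\gamma_{ij}=a^2(t)(1-2\Psi)\delta_{ij},\qquad\kappa=3\dot a/a=3H .$$

The symbol $\nabla$ denotes the gradient with respect to physical distance.

For structures of size $L$, the orders are as follows:

- $\Phi,\Psi,U$ and $G\rho L^2$ are $O(\epsilon)$.
- Velocities, $L\partial_t$ and $HL$ are $O(\epsilon^{1/2})$.
- The shift and $L\nu$ are $O(\epsilon^{3/2})$.

We count $a_0$ and $bH$ as accelerations of order $\epsilon/L$. The choice of $t$ and $a(t)$ lets us set the spatial means of $\Phi$ and $\Psi$ to zero. No assumption is made about $\rho_c/\rho_b$, stationarity or symmetry.

Consider first the $\gamma_{ij}$ equation. The stresses from $S_W$ and from the second term of (4) are quadratic in the potentials. The first term of (4) gives a stress $\rho_*|U-\Phi|$. The multiplier gives terms in $\dot\nu$ and $\kappa\nu$. All of these contribute at order $\epsilon^2/L^2$, as do the stresses of the matter and the dust.

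At order $\epsilon/L^2$ the equation is therefore that of General Relativity. Its traceless part gives

$$\Psi=\Phi ,$$

and its trace gives the usual equation for $\dot H$. Slow ordinary matter has peculiar acceleration $-\nabla\Phi$, and light is deflected by $\Phi+\Psi=2\Phi$. Lensing and dynamics thus measure the same potential. The dust has peculiar acceleration $-\nabla U$.

Next, the constraint $K=\kappa$ fixes the divergence of the shift to be $-3(\dot\Phi+H\Phi)$. The transverse part of (11) fixes the transverse shift. The divergence of (11) gives

$$\nabla^2\nu=-8\pi G\,\nabla\cdot\mathbf j-2\nabla^2(\dot\Phi+H\Phi). \tag{14}$$

The mean of $\nu$ is fixed by the variations $\delta\kappa=f(\kappa)$, which leave the foliation unchanged. Only the explicit $\kappa$ dependence of (4) then acts as a source, and it gives terms of size $H|U-\Phi|$ and $b|r|$. The shift and $\nu$ therefore have the orders assumed. The rest of the $\kappa$ equation follows from the other equations by diffeomorphism invariance.

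Equation (14) determines $\nu$. It places no restriction on the time dependence of the sources.

Finally, at leading order,

$${}^{(3)}\!R=4\nabla^2\Phi,\qquad 4\pi G\rho_W[N]=\nabla\cdot\big\{\beta\nabla\Phi+(1-\beta)[q(\nabla\Phi_\ell)]_\ell\big\}.$$

Equations (9) and (10) become

$$\nabla\cdot\mathbf M[\Phi]=4\pi G_N(\rho_b-\sigma), \tag{15}$$

$$\nabla\cdot\Big\{\beta\nabla U+(1-\beta)\big[q(\nabla U_\ell)\big]_\ell+r(\nabla U)\Big\}=4\pi G(\rho_c+\sigma-\rho_*), \tag{16}$$

$$\sigma\in\rho_*\big[1+{\rm Sign}(U-\Phi)\big]. \tag{17}$$

Averaging (15) and (16) gives $\rho_*=\langle\rho_b+\rho_c\rangle$. This establishes (6), in locked and unlocked regions alike.

### 3. Existence and uniqueness

Equations (15)–(17) contain a free boundary between the two regimes. Nevertheless they determine the forces at each instant.

**Proposition 2.** *Let $\rho_b,\rho_c\ge0$ be square integrable on the torus, with $\langle\rho_b\rangle>0$ and $\rho_*=\langle\rho_b+\rho_c\rangle$. Then (15)–(17) have a weak solution with $\Phi,U\in H^1$. The fields $\nabla\Phi$, $\nabla U$ and $\sigma$ are unique.*

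*Proof.* Consider the functional

$$\begin{aligned}I={}&\frac1{8\pi G_N}\int\big[|\nabla\Phi|^2-W(\nabla\Phi_\ell)\big]\\&+\frac1{8\pi G}\int\big[\beta|\nabla U|^2+(1-\beta)W(\nabla U_\ell)+|r(\nabla U)|^2\big]\\&+\int\big[(\rho_b-\rho_*)\Phi+\rho_cU+\rho_*|U-\Phi|\big].\end{aligned}$$

Split the first integrand as

$$\big(|\nabla\Phi|^2-|\nabla\Phi_\ell|^2\big)+\big(|\nabla\Phi_\ell|^2-W(\nabla\Phi_\ell)\big).$$

The smoothing multiplies each Fourier mode by a number in $(0,1]$. The first bracket therefore integrates to a nonnegative quadratic form, and the second to a strictly convex functional of $\nabla\Phi$. The second line of $I$ is strictly convex in $\nabla U$, and the third line is convex.

Adding the same constant to $\Phi$ and $U$ leaves $I$ unchanged, so we set $\langle\Phi\rangle=0$. Let $u=\langle U\rangle$, and let $V$ be the volume. By Poincaré's inequality, the third line is at least

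$$V\langle\rho_b\rangle|u|-C\big(\|\nabla\Phi\|_2+\|\nabla U\|_2\big)$$

for some constant $C$. Since $0\le W(p)\le2a_0|p|$, the first two lines grow quadratically in these two norms. Thus $I$ is continuous, convex and coercive, and it has a minimizer.

Every term of $I$ is continuous, so its subdifferential is the sum of the subdifferentials of the terms. The condition for a minimum is then exactly (15)–(17). Conversely, every weak solution is a minimizer. Strict convexity makes the gradients unique, and (15) then fixes $\sigma$. ∎

The smallness of $\beta$ does not make the mean square acceleration of the dust large. Let $\mathbf g_c$ be the gradient field whose divergence is the right side of (16). Multiply (16) by $U$ and integrate, using $q(p)\cdot p\ge0$ and $r(p)\cdot p\ge|p|^2-bH|p|$. This gives

$$|\nabla U|_{\rm rms}\le|\mathbf g_c|_{\rm rms}+bH .$$

### 4. MOND Regime

We now bound the effect of the dust on a galaxy. Let $B$ be a ball of radius $R$ in the torus. Define the pure MOND field $\Phi_0$ by

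$$\nabla\cdot\mathbf M[\Phi_0]=4\pi G_N\rho_b\ \text{ in }B,\qquad\Phi_0=\Phi\ \text{ outside }B .$$

It exists and is unique by the convexity argument just given. It has the same baryons and the same external field as $\Phi$. Put

$$\omega^2\equiv\frac{8\pi G_N\rho_*}{3},\qquad\mu_0\equiv\mu\big(|\nabla(\Phi_0)_\ell|/a_0\big).$$

**Proposition 3.** *For every distribution of baryons and dust,*

$$\big\langle|\nabla\Phi-\nabla\Phi_0|\big\rangle_B\le\omega^2R\,\Big\langle1+\frac2{\mu_0}\Big\rangle_B . \tag{18}$$

*Proof.* Let $w=\Phi-\Phi_0$, which vanishes outside $B$. Subtracting the two equations and multiplying by $w$ gives

$$\int\big(\mathbf M[\Phi]-\mathbf M[\Phi_0]\big)\cdot\nabla w=4\pi G_N\int_B\sigma w . \tag{19}$$

For the right side, measure $\mathbf x$ from the centre of $B$. Then

$$3\int_B|w|=-\int_B\mathbf x\cdot\nabla|w|\le R\int_B|\nabla w| .$$

Since $\sigma\le2\rho_*$, the right side of (19) is at most $\omega^2R\int_B|\nabla w|$.

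For the left side, put $p=\nabla\Phi_\ell$, $p_0=\nabla(\Phi_0)_\ell$ and $d=p-p_0=\nabla w_\ell$. It equals

$$\int\big(|\nabla w|^2-|d|^2\big)+\int(\mu p-\mu_0p_0)\cdot d .$$

The first integral is at least $\int|\nabla w-d|^2$. This follows mode by mode from $1-s^2\ge(1-s)^2$ for $0\le s\le1$. For the second integral, $\mu$ is increasing, so

$$(\mu p-\mu_0p_0)\cdot d=\tfrac12(\mu+\mu_0)|d|^2+\tfrac12(\mu-\mu_0)\big(|p|^2-|p_0|^2\big)\ge\tfrac12\mu_0|d|^2 .$$

Define $E=|\nabla w-d|^2+\frac12\mu_0|d|^2\ge0$. We have shown that

$$\int_BE\le\omega^2R\int_B|\nabla w| .$$

The Cauchy–Schwarz inequality gives $|\nabla w|^2\le(1+2/\mu_0)E$ at each point. Applying it again to the integral,

$$\Big(\int_B|\nabla w|\Big)^2\le\int_B\Big(1+\frac2{\mu_0}\Big)\int_BE .$$

Combining these two integral inequalities gives (18). ∎

With the cosmological parameters of [3], $\omega^2\simeq1.5\times10^{-36}\,{\rm s^{-2}}$ today. For $R=30$ kpc and $\langle1/\mu_0\rangle_B\le10$, the mean error is below $3\times10^{-4}a_0$. This is so whether the ball contains no dust or a massive halo of it. By comparison, the dark halo of a large spiral must supply accelerations of a few tenths of $a_0$ at that radius in ΛCDM.

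For a spherical field with the smoothing neglected, Gauss's law gives a pointwise version. With $g=\Phi'$ at radius $R$,

$$g_N-\omega^2R\le\mu(|g|/a_0)\,g\le g_N,\qquad g_N=\frac{G_NM_b(R)}{R^2}.$$

MOND is therefore guaranteed for

$$R^3\ll R_*^3\equiv G_NM_b/\omega^2 .$$

For $M_b=10^{11}M_\odot$, $R_*\simeq0.67$ Mpc today.

### 5. Short-wavelength perturbations

We freeze the background coefficients and keep the terms with most derivatives.

In the local form of the action, $S_W$ and $S_L$ contain no derivatives of $\gamma_{ij}$. The multiplier constrains only the trace of $K_{ij}$. Tensor modes therefore have the kinetic and gradient terms of General Relativity, and they travel on the light cone of $g$. Vector modes do not propagate.

For scalar modes in an unlocked region, $\delta\hat N$ obeys an elliptic equation and decouples at this order. Write $N=1+n$, $\gamma_{ij}=e^{2\zeta}\delta_{ij}$ and $N_i=\partial_i\psi$. The multiplier imposes $\nabla^2\psi=3\dot\zeta$, so that $K_{ij}K^{ij}=6\dot\zeta^2$ after integration by parts. For wavevector $\mathbf k$,

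$$16\pi G\,\mathcal L=6\dot\zeta^2+k^2\big(2\zeta^2+4n\zeta+\alpha n^2\big),\qquad\alpha=2\beta+2(1-\beta)\frac{\hat{\mathbf k}\cdot(\partial q/\partial p)\cdot\hat{\mathbf k}}{(1+\ell^2k^2)^2}.$$

Eliminating $n=-2\zeta/\alpha$ leaves a mode with positive kinetic energy and

$$c_s^2=\frac{2-\alpha}{3\alpha}. \tag{20}$$

The eigenvalues of $\partial q/\partial p$ are $(1+x)^{-1}$ and $(1+x)^{-2}$. Hence $0<\alpha<2$ wherever the background acceleration is nonzero, and there is no ghost or gradient instability. The slow-motion expansion requires velocities well below $c_s$, which is of order $\sqrt\mu$ in the deep MOND regime.

To see what becomes of this mode at the lock, round off $|\chi|$ so that it contributes $-m^2(\hat n-n)^2$ to $16\pi G\mathcal L$, where $\hat n=\delta\hat N$. The MOND terms contribute $\alpha k^2(n^2-\hat n^2)$. Eliminating $\hat n$ replaces $\alpha$ by

$$\frac{\alpha^2k^2}{\alpha k^2+m^2},$$

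which again lies in $(0,2)$. The mode stays stable and becomes infinitely stiff as $m\to\infty$, in agreement with Proposition 1.

## E. Comparison to ΛCDM

Flat ΛCDM has $\dot H<0$, $\rho_W=0$ and $\rho_c<\rho_*$. It satisfies the hypotheses of Proposition 1 at all times, so

$$\mathcal S=0\quad\text{for all }a_0,\ \ell,\ \beta,\ b .$$

The agreement extends beyond the background. Consider a smooth solution of General Relativity that is close to ΛCDM on a finite time interval. Displacing a background leaf changes its mean curvature through the operator $-\nabla^2-3\dot H$, which is invertible. By the implicit function theorem, the perturbed solution has a constant mean curvature foliation close to the background one. The inequalities (13) are strict, so they persist. The perturbed solution is therefore an exact solution of (2).

Conversely, any family of solutions of (2) that departs continuously from the background, with $\xi$ counted among the fields, initially keeps $|\xi|<1$. It then obeys Einstein's equations. Perturbation theory is thus that of ΛCDM to every order and at every wavelength. In particular, the linear microwave background and matter spectra are identical to those of ΛCDM.

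The size of the locked domain is explicit. With bars denoting background values, the first condition in (13) is

$$-\bar\rho_m-2\bar\rho_c<\delta\rho_c-\rho_W<\bar\rho_m .$$

The lock can break only when perturbations become comparable to the density of ordinary matter, or when the acceleration of the foliation reaches $bH$.

The dust's mass is not lost when the lock breaks. Multiplying (15) by $1-\beta$ and adding (16) gives

$$\nabla^2\Phi=4\pi G(\rho_b+\rho_c-\rho_*)+\nabla\cdot\mathbf P,$$

$$\mathbf P=\beta\nabla(\Phi-U)+(1-\beta)\big[q(\nabla\Phi_\ell)-q(\nabla U_\ell)\big]_\ell-r(\nabla U).$$

In locked surroundings with $|\nabla U|<bH$, the field $\mathbf P$ vanishes, apart from tails that decay exponentially over the length $\ell$. By Gauss's law, an unlocked island seen from such surroundings has the full mass of its baryons and dust. Inside the island, (15) holds.

## F. Comparison to AeST and the Khronon theory

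In the slow-motion limit of the Khronon theory,

$$\nabla^2\Phi=4\pi G(\rho_b+\rho_\tau),$$

where the dark density $\rho_\tau$ obeys a continuity equation (Eqs. (3.15a) and (3.16) of [8]; see also [22]). Any halo of this dust gravitates in full. MOND is recovered for stationary solutions, with an additional mass term. AeST has a similar mass term, whose effect depends on a boundary condition for each galaxy [23]. In the model of [9], the passage from the dust solution to the MOND solution is left for future study.

Equation (15) requires no such selection. It holds at each instant for all weak-field, slowly moving sources, and (18) bounds the error independently of the dust. We know of no earlier relativistic MOND theory that has this property together with the cosmology of ΛCDM.

The cosmological agreement is also stronger. In [7, 8] the dark component approximates dust for a suitable choice of a kinetic function. The authors of [8] note that the correspondence with ΛCDM breaks down beyond linear order. Here there is no such function, and an open set of nonlinear ΛCDM solutions is reproduced exactly.

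## G. Conclusions and Discussion

In g-TeVeS, the parameters needed for MOND prevented agreement with the ΛCDM expansion. In the theory (2) the two requirements are independent. Small cosmological perturbations are exactly those of ΛCDM, while galaxies obey MOND up to a residual of cosmic density, wherever the dust has gone. Both properties come from the bounded coupling between the two lapses.

The result has limits.

- The theory does contain a dark dust field. It does not derive the effects of dark matter from the baryons alone, and $\mu$ is still chosen by hand.
- Proposition 1 is exact, and Propositions 2 and 3 are rigorous statements about (15)–(17). Those equations follow from the usual formal weak-field expansion. We have not proved its convergence, and the dust can affect ordinary matter at the next post-Newtonian order.
- Equation (20) is a local stability test. We have not proved well-posedness of the full evolution or computed the post-Newtonian parameters.
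- Structure formation after unlocking will differ from ΛCDM and has not been computed. In particular, the dust's self-gravity is enhanced at short distances and high accelerations, by a factor of at most $1/\beta$ for small perturbations.

The bound $0\le\sigma\le2\rho_*$ also makes the theory testable. The dust cannot supply the mass that MOND lacks in the cores of galaxy clusters, so that discrepancy remains. The MOND field of an isolated galaxy may be cut off near $R_*$, a scale that weak lensing now reaches [24]. Calculating the lensing profile across this transition is the natural next step.

## Appendix: The anomalous tidal field

Equation (6) gives $\nabla^2\varphi=\nabla\cdot q_\ell$, with $|q|\le a_0$. We regard $q$ as a periodic field on $\mathbb R^3$. In Fourier space,

$$\frac1{k^2(1+\ell^2k^2)}=\int_0^\infty\big(1-e^{-s/\ell^2}\big)e^{-sk^2}ds .$$

Let $h_s$ be the heat kernel, a Gaussian with variance $2s$ in each coordinate. Taking $e,f$ along the first two axes,

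$$\big|(\partial_1^2-\partial_2^2)\varphi\big|\le a_0\int_0^\infty\big(1-e^{-s/\ell^2}\big)\,\big\|\nabla(\partial_1^2-\partial_2^2)h_s\big\|_1\,ds .$$

Put $z=\mathbf x/\sqrt{2s}$. The vector inside the norm is $-(2s)^{-3/2}h_s$ times

$$\Big(z_1^3-3z_1-z_1(z_2^2-1),\quad z_2(z_1^2-1)-z_2^3+3z_2,\quad z_3(z_1^2-z_2^2)\Big).$$

For a standard Gaussian $z$, the mean squares of these components are $8$, $8$ and $4$. By the Cauchy–Schwarz inequality, the norm is at most $\sqrt{20}\,(2s)^{-3/2}$. Using

$$\int_0^\infty(1-e^{-s/\ell^2})\,s^{-3/2}ds=\frac{2\sqrt\pi}{\ell}$$

gives the first bound in (7).

The smoothing kernel is $e^{-|\mathbf x|/\ell}/(4\pi\ell^2|\mathbf x|)$. Its gradient has $L^1$ norm $2/\ell$, which gives the second bound.
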